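# Barriers and bands in the risk-sensitive dividend problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäuerle and Jaśkiewicz proved that the discrete-time dividend problem with recursive entropic preferences has an optimal policy with at most countably many bands. They obtained a single barrier for one family of increments, a constant minus an exponential variable. We prove that a single barrier is the unique optimal rule whenever the loss tail is log-convex. This holds for every distribution of gains, discount factor, risk aversion and horizon, and the barriers are nondecreasing in the horizon. No weaker condition on the shape of the loss distribution suffices. We also determine all possible band structures: every compact subset of $[0,\infty)$ containing $0$ is the no-dividend set for some $C^\infty$ density, whereas analytic densities give finitely many bands.

## 1. Introduction

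### 1.1 The model

We use the model of [BJ]. Fix $\beta\in(0,1)$ and $\gamma\ge0$. For $X\ge0$ put
$$\rho(X)=-\frac1\gamma\log \mathbb E e^{-\gamma X}\quad(\gamma>0),\qquad \rho(X)=\mathbb EX\quad(\gamma=0).$$
A company with surplus $x\ge0$ pays a dividend $a\in[0,x]$ and moves to $x-a+Z$. The increments are independent copies of $Z$, and a negative surplus means ruin. If $\gamma=0$ we assume $\mathbb EZ^+<\infty$. If $\gamma>0$ we make no standing assumption on $Z$.

For a Borel, possibly history-dependent policy $\pi$, set $J_0=0$, $J_n(x,\pi)=0$ for $x<0$, and
$$J_n(x,\pi)=\pi_1(x)+\beta\rho\big(J_{n-1}(x-\pi_1(x)+Z,\pi')\big),\qquad x\ge0,$$
where $\pi'$ is the continuation of $\pi$ after the first step. Put $J_\infty(x,\pi)=\lim_nJ_n(x,\pi)$ and $J_n(x)=\sup_\pi J_n(x,\pi)$ for $n\le\infty$. A policy is *optimal* if it attains this supremum for every $x$.

For $v\ge0$ vanishing on $(-\infty,0)$ and $x\geq0$, define
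$$\Gamma_v(x)=\beta\rho(v(x+Z)),\qquad h_v(x)=\Gamma_v(x)-x,\qquad Tv(x)=x+\sup_{[0,x]}h_v,$$
with $Tv=0$ on $(-\infty,0)$. Write $h_n=h_{J_{n-1}}$, where $\infty-1=\infty$. The *no-dividend set* with $n$ periods to go is
$$K_n=\Big\{x\ge0:\ h_n(x)=\sup_{[0,x]}h_n\Big\}.$$
A compact set $K\subset[0,\infty)$ containing $0$ defines the *band rule*
$$\alpha_K(x)=x-\max(K\cap[0,x]).$$
The rule has finitely many bands if $K$ is a finite union of intervals, possibly degenerate. For $K=[0,b]$ it is the *barrier rule* $(x-b)^+$.

The *loss tail* is $\bar F(t)=\mathbb P(-Z>t)$, $t\in\mathbb R$. We use the finite constants
$$\theta=\frac\gamma\beta,\qquad \kappa=\frac{1-\beta}\beta,\qquad B=\frac{\beta\rho(Z^+)}{1-\beta},\qquad \xi=\frac B{1-\beta}.$$

### 1.2 Previous results

The main structural theorem of [BJ] assumes that $\mathbb EZ^+<\infty$, that $\mathbb P(Z<0)>0$, and that $Z$ has a density. It states that a stationary policy with at most countably many bands is optimal. It does not decide whether infinitely many bands can be needed. For the infinite horizon, [BJ] proves barrier optimality only when $Z$ is a constant minus an exponential variable, extending a risk-neutral result of Socha [So]. Double-exponential increments are studied there numerically, at horizon three. I know of no later improvement of these structural results for $\gamma>0$.

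More is known in related risk-neutral models.

* For a Lévy process observed at Poisson times, Albrecher, Bäuerle and Thonhauser [ABT] prove band optimality. They obtain a barrier for the Cramér–Lundberg process with exponential claims and for its diffusion limit.
* For spectrally negative Lévy processes in continuous time, a barrier is optimal if the Lévy measure has a completely monotone density [L], a log-convex density [KRS], or a log-convex tail [LR]. The last result suggested our hypothesis. Complete monotonicity is also used in [YY] for two-sided jumps and in [NPYY] for periodic payments.
* In continuous-time renewal models, Miao [M] shows that, among claim laws with continuous nondecreasing hazard rate, only exponential laws give a barrier for all parameters.

The proofs in [L, KRS, LR] use scale functions. These are not available here, because the criterion is nonlinear and upward jumps are arbitrary.

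### 1.3 New results

We first remove the hypotheses from the band theorem. This step adapts the argument of [BJ].

**Proposition 1.** *For $1\le n\le\infty$ we have $J_n=TJ_{n-1}$, and $K_n$ is compact with $0\in K_n\subset[0,\xi]$. Using $\alpha_{K_n}$ whenever $n$ periods remain is optimal. For every optimal policy $\pi$ of horizon $n$, the point $x-\pi_1(x)$ maximises $h_n$ on $[0,x]$.*

The main result is the following.

**Theorem A (barriers).** *Suppose $\bar F$ is positive and log-convex on $[0,\infty)$. For all $\beta\in(0,1)$ and $\gamma\ge0$ there are numbers*
$$0=b_1=b_2\le b_3\le\cdots,\qquad b_\infty=\lim_n b_n\le\xi,$$
*such that, for $1\le n\le\infty$, the function $h_n$ is strictly increasing on $[0,b_n]$ and strictly decreasing on $[b_n,\infty)$. Thus $(x-b_n)^+$ is the unique optimal dividend when $n$ periods remain.*

The hypothesis does not restrict the law of $Z$ on $[0,\infty)$, which may have atoms. By Hölder's inequality, sums and mixtures of log-convex functions are log-convex. The theorem therefore covers $Z=C-Y$ whenever the income $C\ge0$ is independent of the claim $Y$ and $Y$ has a log-convex tail. Examples are Pareto claims, mixtures of exponentials, and gamma or Weibull claims with shape at most one. It also covers both families of examples in [BJ], at every horizon. To my knowledge the theorem is new even for $\gamma=0$.

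**Theorem B (converse).** *Fix $\beta\in(0,1)$, $\gamma>0$, a horizon $3\le n\le\infty$, and a random variable $S>0$. The following are equivalent.*

1. *$t\mapsto\mathbb P(S>t)$ is positive and log-convex on $[0,\infty)$.*
2. *Whenever $\mathbb P(Z<0)>0$ and the law of $-Z$ given $Z<0$ is that of $\sigma S$ for some $\sigma>0$, some optimal policy of horizon $n$ starts with a barrier rule.*

Theorem B characterises the loss shapes that guarantee a barrier. It does not say that log-convexity is necessary for each individual law of $Z$.

**Theorem C (all band structures occur).** *Fix $\beta\in(0,1)$ and $\gamma>0$, and let $K\subset[0,\infty)$ be compact with $0\in K$. There is an increment $Z$ with a $C^\infty$ density, bounded above and with $\mathbb P(Z<0)>0$, such that $K_\infty=K$. Moreover, zero is the only optimal dividend in the interior of $K$.*

Zero is never an optimal dividend outside $K_\infty$. Taking $K=\{0\}\cup\bigcup_{j\ge0}[4^{-j},2\cdot4^{-j}]$ therefore gives a model that satisfies all assumptions of [BJ] and has no optimal finite band policy.

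Call a function *piecewise analytic* on an interval if every compact subinterval can be cut at finitely many points so that, on each open piece, the function agrees with one that is real-analytic near the closure of that piece.

**Theorem D (finitely many bands).** *Let $\gamma\ge0$. Suppose $\bar F$ is piecewise analytic on $\mathbb R$ and real-analytic on $(-\delta,\infty)$ for some $\delta>0$. Then $K_n$ is a finite union of compact intervals for every $n\le\infty$.*

This covers normal, logistic and (for $\gamma>0$) all Student increments, as well as $Z=c-Y$ with $c>0$ and $Y$ of phase type.

Section 7 applies Theorem A to extend the barrier theorem of [ABT] to Lévy processes with arbitrary upward jumps and a log-convex tail of downward jumps.

## 2. Proof of Proposition 1

Let $\mathcal V$ consist of the functions $v$ that vanish on $(-\infty,0)$ and for which $v(x)-x$ is nonnegative, bounded, nondecreasing and right-continuous on $[0,\infty)$. This set is complete for the uniform distance.

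Let $v\in\mathcal V\cup\{0\}$. Then $\Gamma_v$ is nondecreasing, and it is right-continuous by dominated convergence. Hence $h_v$ is right-continuous and upper semicontinuous, and it attains its maximum on each $[0,x]$.

If $v(x)\le x+C$ on $[0,\infty)$ with $C\geq 0$, then $v(x+Z)\le x+Z^++C$ for $x\geq0$. Thus
$$h_v(0)\ge0,\qquad h_v(x)\le\beta\big(C+\rho(Z^+)\big)-(1-\beta)x.\tag{1}$$
It follows that $Tv\in\mathcal V$. Since $\beta(B+\rho(Z^+))=B$, the operator $T$ preserves the bound $v(x)\le x+B$.

Monotonicity and translation invariance of $\rho$ give
$$\|\Gamma_v-\Gamma_w\|_\infty\le\beta\|v-w\|_\infty\tag{2}$$
for nonnegative Borel $v,w$ of at most linear growth that vanish on $(-\infty,0)$. So $T$ is a monotone contraction on $\mathcal V$, and $T^n0$ increases uniformly to its unique fixed point there.

The set $K=\{x:h_v(x)=\max_{[0,x]}h_v\}$ contains $0$. It is closed under decreasing limits by right-continuity, and under increasing limits by upper semicontinuity. If $v(x)\le x+B$, then (1) gives $K\subset[0,\xi]$. Every maximiser of $h_v$ on $[0,x]$ lies in $K$, and $h_v$ is nondecreasing on $K$. Hence $\max(K\cap[0,x])$ is a maximiser.

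Induction now gives $J_n(\cdot,\pi)\le T^n0$ for finite $n$, with equality for the stated band rules. Thus $J_n=T^n0$. Interchanging suprema gives $J_\infty=\sup_nJ_n$, so $J_\infty$ is the unique fixed point of $T$ in $\mathcal V$.

Let $\alpha=\alpha_{K_\infty}$, and put $Lv(x)=\alpha(x)+\Gamma_v(x-\alpha(x))$ for $x\ge0$ and $Lv(x)=0$ for $x<0$. Then $LJ_\infty=J_\infty$ and $0\le J_\infty-L0\le\xi+B$. By (2),
$$\|J_\infty-L^{n+1}0\|_\infty\le\beta^n(\xi+B).$$
Hence the stationary policy $\alpha$ is optimal.

The last assertion follows from $J_n(x,\pi)\le x+h_n(x-\pi_1(x))$. This holds for finite $n$ by monotonicity, and for $n=\infty$ by taking limits. ∎

## 3. Proof of Theorem A

We derive a formula for $h_v'$, prove that it changes sign at most once above the previous barrier, and control it below that barrier by monotonicity in the horizon.

The function $\bar F$ is convex and continuous on $[0,\infty)$. So $-Z$ has the density $f=-\bar F'_+$ on $(0,\infty)$, which is nonincreasing and right-continuous. The hazard rate $r=f/\bar F$ is nonincreasing. It is positive, because $\bar F$ is positive and tends to zero.

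### 3.1 The marginal value of retained surplus

Put $u(s)=\int_0^se^{-\gamma t}dt$, so that $u(\rho(X))=\mathbb Eu(X)$. For $v\in\mathcal V$ absolutely continuous on $[0,\infty)$, define
$$m_v(y)=(v'(y)-1)e^{-\gamma v(y)}\mathbf 1_{y>0}.$$
This function is nonnegative and integrable. Define also
$$\begin{aligned}
\Phi_v(x)&=\mathbb Ee^{-\gamma v(x+Z)}=e^{-\theta\Gamma_v(x)},\\
N_v(x)&=u(v(0))f(x)+\mathbb E\,m_v(x+Z),\\
D_v(x)&=N_v(x)-\bar F(x)-\kappa\Phi_v(x).
\end{aligned}$$

**Lemma 2.** *The function $h_v$ is locally absolutely continuous on $[0,\infty)$, and*
$$h_v'=\beta D_v/\Phi_v\quad\text{a.e.}\tag{3}$$
*If $w$ is another such function, with $w\ge v$ and $m_w\ge m_v$ a.e., then $\Phi_w\le\Phi_v$ and $D_w\ge D_v$ a.e.*

*Proof.* For every real $y$,
$$u(v(y))=u(v(0))\mathbf 1_{y\ge0}+\int_{-\infty}^y\big(m_v(z)+e^{-\gamma v(z)}-\mathbf 1_{z<0}\big)\,dz .$$
The integrand is nonnegative and vanishes for $z<0$. Let $Q(x)=\mathbb Eu(v(x+Z))$. By Tonelli's theorem,
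$$Q(x)-Q(0)=\int_0^x(N_v+\Phi_v-\bar F)\,dt.$$
Since $Q=u(\Gamma_v/\beta)$, the function $\Gamma_v$ is locally absolutely continuous and $Q'=\Phi_v\Gamma_v'/\beta$ a.e. This gives (3).

The comparison follows from the definitions. By Fubini's theorem, $m_w\ge m_v$ a.e. implies $\mathbb Em_w(x+Z)\ge\mathbb Em_v(x+Z)$ for a.e. $x$. ∎

### 3.2 A single-crossing lemma

Suppose in addition that $v$ has slope one on $[b,\infty)$, and take $m_v=0$ there. For $x>b$, only negative values of $Z$ contribute to $N_v(x)$, and
$$N_v(x)=u(v(0))f(x)+\int_0^bm_v(y)f(x-y)\,dy.\tag{4}$$
In particular, $D_v$ is finite and right-continuous on $(b,\infty)$.

**Lemma 3.** *If $b<x_1<x_2$ and $D_v(x_1)\le0$, then $D_v(x_2)<0$.*

*Proof.* We drop the subscript $v$. Put
$$H(t)=e^{\theta t}\Phi(t)=e^{-\theta h(t)},\qquad A(t)=e^{\theta t}\big(N(t)-\bar F(t)\big).$$
Then, using (3),
$$e^{\theta t}D=A-\kappa H,\qquad H'=-\gamma e^{\theta t}D=\gamma(\kappa H-A)\quad\text{a.e.}\tag{5}$$
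Let $t_0=\inf\{t>0:r(t)\le\theta\}\in[0,\infty]$. The function $e^{\theta t}\bar F(t)$ is strictly decreasing for $0\le t\le t_0$ and nondecreasing for $t\ge t_0$. It suffices to treat the cases $x_2\le t_0$ and $t_0\le x_1$. If $x_1<t_0<x_2$, apply them in succession.

*Case 1: $x_2\le t_0$.* By (4),
$$\frac{N(t)}{\bar F(t)}=u(v(0))r(t)+\int_0^bm(y)\,r(t-y)\exp\Big(\int_{t-y}^tr(s)\,ds\Big)dy.$$
This is nonincreasing for $t>b$. Now $A=e^{\theta t}\bar F\cdot(N/\bar F-1)$. So for $t\in(x_1,x_2]$, either $A(t)\le0$ or $0<A(t)<A(x_1)$. Since $A(x_1)\le\kappa H(x_1)$ and $H>0$, in both cases
$$A(t)<\kappa H(x_1).$$
By (5), $G=H-H(x_1)$ satisfies $G'\ge\gamma\kappa G$ a.e. on $[x_1,x_2]$, with $G(x_1)=0$. Hence $G\ge0$ there. Therefore $A(x_2)<\kappa H(x_1)\le\kappa H(x_2)$, which means $D(x_2)<0$.

*Case 2: $t_0\le x_1$.* Here $\gamma>0$, because $r>0$. We show that $H$ is strictly convex on $[x_1,\infty)$.

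On $[0,\infty)$, the function $q(y)=e^{-\gamma(v(y)-y)}$ is continuous and nonincreasing, takes values in $(0,1]$, and is constant from $b$ onwards. So $q(y)=\mathbb P(V>y)$ for a random variable $V$ with values in $[0,b]\cup\{\infty\}$. Let $W$ be exponential with rate $\gamma$, take $V,W,Z$ independent, and set $Y=\min(V,W)$. Then $\mathbb P(Y>y)=e^{-\gamma v(y)}$ for all real $y$, so
$$\Phi(t)=\mathbb P(Y>t+Z)=\mathbb E\bar F(t-Y).$$
Split according to whether $V$ is finite. Since $\theta-\gamma=\gamma\kappa$,
$$H(t)=\mathbb E\big[e^{\theta t}\bar F(t-Y);\,V\le b\big]+\gamma q(b)\,e^{\gamma\kappa t}I(t),\qquad I(t)=\int_{-\infty}^te^{\gamma s}\bar F(s)\,ds .$$
For each $y\in[0,b]$, the function $t\mapsto e^{\theta t}\bar F(t-y)$ is log-convex on $[b,\infty)$. The first term is therefore convex there. For the second term,
$$\big(e^{\gamma\kappa t}I(t)\big)'=\gamma\kappa e^{\gamma\kappa t}I(t)+e^{\theta t}\bar F(t),$$
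which is strictly increasing for $t\ge x_1\ge t_0$. Thus $H$ is strictly convex on $[x_1,\infty)$.

By (5) and right-continuity of $D$, we have $H'_+(t)=-\gamma e^{\theta t}D(t)$ for every $t>b$. So $H'_+(x_2)>H'_+(x_1)\ge0$, and $D(x_2)<0$. ∎

By (1), $h_v(x)\to-\infty$ as $x\to\infty$, so $b'=\inf\{x>b:D_v(x)\le0\}$ is finite. Lemma 3 then gives:

> **(∗)** If $v$ has slope one on $[b,\infty)$ and $D_v>0$ a.e. on $(0,b)$, then there is a finite $b'\ge b$ with $D_v>0$ a.e. on $(0,b')$ and $D_v<0$ on $(b',\infty)$.

### 3.3 Finite horizons

Write $m_n=m_{J_n}$, $D_n=D_{J_{n-1}}$ and $\Phi_n=\Phi_{J_{n-1}}$. We have $h_1(x)=-x$, $b_1=0$ and $J_1(x)=x$.

Suppose that $J_{n-1}$ is absolutely continuous on $[0,\infty)$ and that
$$D_n>0\ \text{ a.e. on }(0,b_n),\qquad D_n<0\ \text{ a.e. on }(b_n,\infty).\tag{6}$$
By (3), $h_n$ then has the shape claimed in the theorem. So $J_n$ equals $\Gamma_{J_{n-1}}$ on $[0,b_n]$ and has slope one afterwards. In particular it is absolutely continuous. On $[0,b_n]$ we have $e^{-\gamma J_n}=\Phi_n^\beta$. Consequently
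$$m_n=\beta\,\Phi_n^{\beta-1}D_n^+\quad\text{a.e. on }(0,\infty).\tag{7}$$
The right side is nondecreasing in $D_n$ and nonincreasing in $\Phi_n$.

We prove (6) together with $m_n\ge m_{n-1}$ a.e., by induction on $n\ge2$.

For $n=2$, we have $m_1=0$ and $J_1(0)=0$. Thus $D_2=-\bar F-\kappa\Phi_2<0$, so $b_2=0$ and $m_2=0$.

Assume both statements for $n$. Since $J_n\ge J_{n-1}$, Lemma 2 gives
$$\Phi_{n+1}\le\Phi_n,\qquad D_{n+1}\ge D_n\quad\text{a.e.}$$
In particular, $D_{n+1}>0$ a.e. on $(0,b_n)$. Applying (∗) to $v=J_n$ gives (6) for $n+1$, with $b_{n+1}\ge b_n$. Formula (7) then gives $m_{n+1}\ge m_n$ a.e. This completes the induction.

### 3.4 The infinite horizon

Since $b_n\in K_n$, we have $b_n\uparrow b_\infty\le\xi$. The derivatives $J_n'=1+m_ne^{\gamma J_n}$ are a.e. nondecreasing in $n$. By monotone convergence, $J_\infty$ is absolutely continuous on $[0,\infty)$, has slope one on $[b_\infty,\infty)$, and satisfies $m_\infty=\lim_n m_n$ a.e.

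Lemma 2 gives $D_\infty\ge D_n$ a.e. for all $n\ge 2$, so $D_\infty>0$ a.e. on $(0,b_\infty)$. By (∗), $h_\infty$ is strictly increasing up to some $b'\ge b_\infty$ and strictly decreasing afterwards. But $h_\infty=\lim h_n$ is nonincreasing on $[b_\infty,\infty)$. Hence $b'=b_\infty$.

Optimality and uniqueness of the barrier rules follow from Proposition 1. ∎

## 4. Proof of Theorem B

Theorem A gives $1\Rightarrow2$. Suppose that 1 fails. Put $\bar G(t)=\mathbb P(S>t)$ and $\Lambda=-\log\bar G$. Then $\Lambda:[0,\infty)\to[0,\infty]$ is nondecreasing and right-continuous, with $\Lambda(0)=0$.

**Step 1.** *There are $\lambda>0$ and $0<y<z$, with $\Lambda(y)<\infty$, such that $k(t)=\Lambda(t)-\lambda t$ satisfies*
$$k(y)<\sup_{[0,y]}k<k(z).\tag{8}$$

If $\Lambda(z)=\infty$ for some $z$, choose $y\in(0,z)$ with $\Lambda(y)<\infty$, and take $\lambda>\Lambda(y)/y$.

Otherwise $\Lambda$ is finite and not concave. Choose $0\le s<y<z$ such that the chord of $\Lambda$ over $[s,z]$ has height $c>\Lambda(y)$ at $y$. Its slope $\lambda_0$ is positive, because $\Lambda$ is nondecreasing. The function
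$$M(\lambda)=\sup_{0\le t\le y}\{\Lambda(t)+\lambda(y-t)\}$$
is continuous, with $M(0)=\Lambda(y)$ and $M(\lambda_0)\ge c$. Choose $\lambda\in(0,\lambda_0)$ with $\Lambda(y)<M(\lambda)<c$. We also have $c=\Lambda(z)-\lambda_0(z-y)<\Lambda(z)-\lambda(z-y)$. Subtracting $\lambda y$ from these inequalities gives (8).

**Step 2.** Put $\sigma=\lambda/\theta$. For $p\in(0,1)$, define $c_p$ by $e^{-\gamma c_p}=p^2$. Let $Z$ be distributed as $-\sigma S$ with probability $p$, and uniformly on $[c_p,c_p+1]$ otherwise.

Since $n\ge3$, for $x\geq 0$ we have $J_{n-1}(x)\ge J_2(x)\ge x+a_p$, where
$$a_p=\beta\rho(Z^+)\ge-\theta^{-1}\log(p+p^2)\longrightarrow\infty\qquad(p\downarrow0).$$
Separating ruin, a survived loss and a gain, we obtain for all $t\ge0$
$$p\bar G(t)\le\mathbb Ee^{-\gamma J_{n-1}(\sigma t+Z)}\le p\bar G(t)+pe^{-\gamma a_p}+p^2 .$$
Therefore
$$\theta h_n(\sigma t)+\log p=-\log\big(\bar G(t)+\varepsilon_p(t)\big)-\lambda t,\qquad 0\le\varepsilon_p(t)\le e^{-\gamma a_p}+p .$$
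As $p\downarrow0$, this converges to $k$ uniformly on $[0,y]$. It also converges at $z$, where the limit may be $+\infty$. For small $p$, (8) gives
$$h_n(\sigma y)<\max_{[0,\sigma y]}h_n<h_n(\sigma z).\tag{9}$$

Suppose an optimal policy started with a barrier $b$. By Proposition 1, $h_n$ would be nondecreasing on $[0,b]$ and have a global maximum at $b$. The first inequality in (9) would force $b<\sigma y$, and the second would then contradict maximality. So 2 fails. ∎

## 5. Proof of Theorem C

We prescribe the value function and recover the law of $Z$ by deconvolution.

**Step 1: the target.** Every closed subset of $\mathbb R$ is the zero set of a nonnegative $C^\infty$ function. So we can choose $C^\infty$ functions on $\mathbb R$ as follows:

* $\varphi_1\ge0$ is positive exactly on the interior of $K$;
* $\varphi_2\ge0$ vanishes exactly on $K$ and equals $1$ outside a compact set;
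* $\psi=0$ on $[0,\max K]$, $\ 0\le\psi'\le1-\beta/2$, and $\psi'=1-\beta/2$ outside a compact set.

Take $\varepsilon>0$ with $\varepsilon\|\varphi_2'\|_\infty<\beta/2$, and put
$$k^*(x)=\varepsilon\int_0^x\varphi_1(t)\,dt,\qquad k=k^*-\varepsilon\varphi_2-\psi .$$
Then $k(0)=0$ and $1+k'>0$. Outside a compact set, $\theta(1+k')=\gamma/2$.

On $[0,\infty)$ we have $k\le k^*$, with equality exactly on $K$. Also $k^*$ is nondecreasing and $k^*(x)=k^*(\max(K\cap[0,x]))$. Hence
$$\max_{[0,x]}k=k^*(x),\qquad x\ge0.\tag{10}$$
If $x$ is interior to $K$, then $k(y)\le k^*(y)<k^*(x)=k(x)$ for $0\le y<x$.

For a large constant $a$, to be fixed below, define $v\in\mathcal V$ by $v(x)=a+x+k^*(x)$ for $x\ge0$. It suffices to find $Z$ with the stated regularity such that
$$\mathbb Ee^{-\gamma v(x+Z)}=R(x):=e^{-\theta(a+x+k(x))},\qquad x\ge0.\tag{11}$$
Indeed, (11) says $h_v=a+k$. Then (10) gives $Tv=v$, so $v=J_\infty$ by uniqueness of the fixed point. The conclusions follow from the properties of $k$ and Proposition 1.

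**Step 2: a convolution equation.** Let $Y\ge0$ have survival function $e^{-\gamma v}$. Its law is $(1-\eta)\delta_0+\eta\mu$, where $\eta=e^{-\gamma a}$ and
$$\mu(y,\infty)=e^{-\gamma(y+k^*(y))}\le e^{-\gamma y},\qquad y\geq0.$$
The probability measure $\mu$ does not depend on $a$, and $\int e^{\gamma y/2}\mu(dy)\le2$. For independent $Y$ and $Z$, the left side of (11) is $\mathbb P(Y-Z>x)$.

The formula for $R$ defines a function on $\mathbb R$ that decreases from $\infty$ to $0$. Fix a smooth, concave, nondecreasing $\chi:[0,\infty)\to[0,1]$ with $\chi(s)=s$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge2$. Take $a$ so large that $R(0)\le1/2$. Then $\chi\circ R$ is a survival function that equals $R$ on $[0,\infty)$. Its density is
$$w(x)=-\chi'(R(x))R'(x)=\chi'(R(x))\,e^{-\theta a}e^{-\gamma x/2}c(x).$$
Here $c$ is smooth, positive, independent of $a$, and constant near each of $\pm\infty$. So $w$ vanishes near $-\infty$, is positive on $[0,\infty)$, and has bounded derivatives of all orders.

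It remains to find a smooth probability density $g$ for $-Z$ such that
$$(1-\eta)g+\eta\,\mu*g=w.\tag{12}$$

**Step 3: a nonnegative solution.** Let $C=\sup c/\inf c$. Since $\chi'(R(x))$ is nondecreasing in $x$,
$$w(x-y)\le Ce^{\gamma y/2}w(x)\qquad(y\ge0).$$
Hence $\mu*w\le2Cw$. Increase $a$ until $d=\eta/(1-\eta)$ satisfies $2Cd\le1/3$, and set
$$g=\frac1{1-\eta}\sum_{j\ge0}(-d)^j\,\mu^{*j}*w .$$
Since $d<1$ and each derivative of $w$ is bounded, the series and all its derivatives converge uniformly. So $g$ is $C^\infty$ and solves (12). The terms with $j\ge1$ in the sum have total absolute value at most $\sum_{j\ge1}3^{-j}w=w/2$. Thus
$$\tfrac12w\le(1-\eta)g\le\tfrac32w .$$
In particular $g$ is nonnegative and integrable, and integrating (12) gives $\int g=1$. The same bounds show that $g$ vanishes near $-\infty$ and is positive on $[0,\infty)$. Therefore $Z$ is bounded above and $\mathbb P(Z<0)>0$. ∎

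## 6. Proof of Theorem D

Write PA for piecewise analytic. Let $v=J_{n-1}$ with $2\le n\le\infty$. By Proposition 1, both $v$ and $Tv$ have slope one on $[\xi,\infty)$.

**Claim.** *Let $0\le s\le\xi$ and $s'=(s-\delta/2)^+$. If $v$ is PA on $[s,\infty)$, then $Tv$ is PA on $[s',\infty)$, and $K_n\cap[s',\infty)$ is a finite union of intervals.*

Let $F=1-\bar F$, and let $dU$ be the Stieltjes measure of $U=u\circ v$, including its atom at $0$. Here $u(s)=\int_0^se^{-\gamma t}dt$ as before. By Tonelli's theorem,
$$u(\Gamma_v(x)/\beta)=\mathbb EU(x+Z)=\int_{[0,\infty)}F(x-y)\,dU(y).$$
Split the integral into three parts.

*The part over $[0,s]$.* For $x\ge s'$, the arguments $x-y$ lie in a compact subset of $(-\delta,\infty)$. The function $F$ extends holomorphically to a neighbourhood of that set, and the measure is finite. So this part is analytic near every $x\ge s'$.

*The part over $(s,\xi]$.* Here $dU$ consists of finitely many atoms and finitely many pieces $\omega(y)\mathbf 1_{(c,d)}(y)\,dy$, with $\omega$ analytic near $[c,d]$. Atoms contribute multiples of translates of $F$, which are PA.

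For $\int_c^dF(x-y)\omega(y)\,dy$, cut the $x$-axis at the locally finite set of points $c+t$ and $d+t$, where $t$ runs over the cut points of $F$. Between consecutive cuts, the integral is a finite sum of integrals of analytic functions, with limits of the form $c$, $d$ or $x-t$. Each extends analytically past the ends of that $x$-interval. So this part is PA.

*The part over $(\xi,\infty)$.* This is a constant multiple of $e^{-\gamma x}\int_{-\infty}^{x-\xi}e^{\gamma t}F(t)\,dt$, which is PA. For $\gamma=0$ it is finite because $\mathbb EZ^+<\infty$.

Since $u^{-1}$ is analytic and $\Gamma_v$ is locally bounded, $h_v$ is PA on $[s',\infty)$. Hence, apart from finitely many points, $[s',\xi]$ is a finite union of open intervals on which $h_v$ is analytic and monotone. On each such interval, $\max_{[0,x]}h_v$ is the maximum of $h_v(x)$ and a constant. This running maximum is therefore PA, and within each such interval it equals $h_v$ on a possibly empty subinterval. This proves the claim.

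For finite $n$, start from $K_1=\{0\}$ and $J_1(x)=x$, and apply the claim inductively with $s=0$. For $n=\infty$ we have $Tv=v$. Start with $s=\xi$ and apply the claim repeatedly. After finitely many steps $s'=0$. ∎

## 7. Lévy processes observed at Poisson times

Consider the Poisson-observation model of [ABT]. The uncontrolled surplus follows a Lévy process $X$ with Lévy measure $\Pi$. Dividends are paid, and ruin is checked, at time $0$ and at the arrival times of an independent Poisson process of rate $\lambda$. The objective is the expected sum of dividends, discounted at rate $q>0$. Let $\mathbf e$ be an independent exponential time of rate $\lambda+q$, and assume $\mathbb EX_{\mathbf e}^+<\infty$.

**Corollary E.** *If $t\mapsto\Pi(-\infty,-t)$ is log-convex or identically zero on $(0,\infty)$, then a barrier policy is optimal.*

*Proof.* If $\tau$ is an inter-observation time, then
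$$\mathbb E[e^{-q\tau}v(x+X_\tau)]=\beta\,\mathbb Ev(x+Z),\qquad \beta=\frac\lambda{\lambda+q},\quad Z=X_{\mathbf e}.$$
So the one-step operators are ours with $\gamma=0$, and the optimality argument of Section 2 applies. If $Z\ge0$ a.s., paying everything is optimal. By Theorem A it remains to show that $\mathbb P(X_{\mathbf e}<-t)$ is log-convex for $t>0$. In this proof the zero function counts as log-convex.

First let $X$ be compound Poisson. Then $X_{\mathbf e}$ is a random walk $(W_j)$ stopped at an independent geometric time $M$, say with $\mathbb P(M\ge j)=s^j$. Let $I=\min_{j\le M}W_j$. By the Wiener–Hopf factorisation [F, Chapters XII and XVIII], $I$ is independent of $X_{\mathbf e}-I\ge0$. Moreover, $-I$ is a sum of a geometric number, possibly zero, of i.i.d. strict descending ladder heights of the killed walk. Their tail is proportional to
$$\sum_{j\ge0}s^{j}\,\mathbb E\big[\Pi(-\infty,-t-W_j);\ W_0,\dots,W_j\ge0\big],$$
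which is a mixture of log-convex functions.

Shanthikumar [Sh] proved that a geometric sum of i.i.d. nonnegative variables with log-convex tail has a log-convex tail. So $\mathbb P(-I>t)$ is log-convex. Averaging its translates over the law of $X_{\mathbf e}-I$ proves the assertion in the compound Poisson case.

Log-convexity of the loss tail is preserved under weak convergence: the defining inequality passes to the limit at continuity points and extends by right-continuity. A drift and a Brownian motion are limits in law of compound Poisson processes with exponential upward and downward jumps. Adding such jumps preserves the hypothesis on $\Pi$. This settles every case with $\Pi$ finite.

In general, put $\phi_k(x)=\operatorname{sign}(x)(|x|-1/k)^+$, and replace the jump part of the characteristic exponent by
$$\int\big(e^{i\zeta\phi_k(x)}-1-i\zeta\phi_k(x)\mathbf 1_{|x|\le1}\big)\,\Pi(dx).$$
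The new Lévy measure is finite and has the log-convex left tail $\Pi(-\infty,-t-1/k)$. The exponents converge to that of $X$ by dominated convergence. Hence the laws at time $\mathbf e$ converge, and the assertion follows. ∎
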